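\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Qu}[Thm]{Question}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\De}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Conway groupoids: two-graphs, symmetric differences and a sharp linear bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

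\begin{abstract}
Gill, Gillespie, Praeger and Semeraro classified the Conway groupoids of those supersimple $2-(n,4,\lambda)$ designs which have two properties: the collinear triples form a regular two-graph, and two lines with two common points have a line as their symmetric difference. We show that, for $n>2\lambda+2$, either property alone suffices for a classification. The only additional groupoids are $\Alt(n)$, $\Sym(n)$ and Conway's $M_{13}$. With neither property assumed, we prove that the groupoid contains $\Alt(n)$ whenever $n\geq 8\lambda+20$, and that for each $\varepsilon>0$ it does so for all but finitely many designs with $n\geq(4+\varepsilon)\lambda$. The constant $4$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Conway \cite{Con} obtained the Mathieu group $M_{12}$, and a larger set of permutations $M_{13}$, by sliding counters around the projective plane $\mathbb P_3$ of order $3$. The same puzzle can be played on any supersimple design with lines of size $4$ \cite{GGNS,GGS}, and one would like to know which sets of permutations result. In \cite{GGPS} this was settled for designs satisfying two combinatorial conditions. Our purpose is to remove each of these conditions in turn, and to determine asymptotically how sparse a design must be for its puzzle to produce all even permutations.

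Let $\De=(\Omega,\mathcal B)$ be a $2-(n,4,\lambda)$ design which is \emph{supersimple}: distinct lines have at most two common points. For distinct points $a,b$, lying on the lines $\{a,b,a_i,b_i\}$, the \emph{elementary move} is
\[
[a,b]=(a,b)\prod_{i=1}^{\lambda}(a_i,b_i)\in\Sym(\Omega).
\]
Put $[a,a]=1$, and call $[a_0,a_1,\dots,a_k]=[a_0,a_1]\cdots[a_{k-1},a_k]$ a \emph{move sequence}. Fix $\infty\in\Omega$. The move sequences with $a_0=\infty$ form the \emph{Conway groupoid} $\L_\infty(\De)$, and those with $a_0=a_k=\infty$ form the \emph{hole-stabilizer} $\pi_\infty(\De)\leq\Sym(n-1)$. We say that $\De$ is \emph{full} if $\pi_\infty(\De)\geq\Alt(n-1)$. Since $|\L_\infty(\De)|=n|\pi_\infty(\De)|$ and an elementary move has sign $(-1)^{\lambda+1}$, a full design has $\L_\infty(\De)=\Alt(n)$ for odd $\lambda$, and $\L_\infty(\De)=\Sym(n)$ for even $\lambda$.

Three points are \emph{collinear} if some line contains them. The two conditions of \cite{GGPS} are the following.
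\begin{itemize}
\item[(T)] The collinear triples form a regular two-graph; that is, every set of four points contains an even number of them.
\item[($\triangle$)] If two lines meet in two points, then their symmetric difference is a line.
\end{itemize}

\begin{Ex}\label{ex}
The \emph{Boolean} design $\De^b$ consists of the points and affine planes of $\F_2^m$. Now let $Q$ be a non-degenerate quadratic form of type $\pm$ on $V=\F_2^{2m}$, with $m\geq2$. The design $\De^a$ has point set $V$, and its lines are the affine planes on which the values of $Q$ sum to zero. The design $\De^\pm$ consists of the zeros of $Q$ and the affine planes made up of zeros (with $m\geq 3$ for $\De^-$). The three Conway groupoids are the groups $2^m$, $2^{2m}.\Sp_{2m}(2)$ and $\Sp_{2m}(2)$ respectively \cite{GGNS,GGS}.
\end{Ex}

\begin{Thm}[{\cite[Theorem C]{GGPS}}]\label{t:ggps}
A supersimple design satisfying both {\rm(T)} and $(\triangle)$ is one of the designs in Example~\ref{ex}.
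\end{Thm}

Question 1.4 of \cite{GGPS} asks what happens without $(\triangle)$. Our first result answers it for every two-graph other than the complete one.

\begin{thma}
Let $\De$ be a supersimple $2-(n,4,\lambda)$ design with $n>2\lambda+2$ which satisfies {\rm(T)}. Then $\De$ is $\De^a$ or $\De^\pm$, or $\De$ is full. In particular, $\L_\infty(\De)$ is one of the groups $2^{2m}.\Sp_{2m}(2)$, $\Sp_{2m}(2)$, $\Alt(n)$ and $\Sym(n)$.
\end{thma}

Full designs do occur here. The affine planes of $V$ which are not lines of $\De^a$ form a design satisfying (T) but not $(\triangle)$. The hypothesis $n>2\lambda+2$ is needed. The designs with $n=2\lambda+2$ are the Steiner quadruple systems, all of which satisfy (T), and a direct product of two of these has an intransitive hole-stabilizer but need not be Boolean.

Our second result removes (T) instead. The classification now includes Conway's own example.

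\begin{thmb}
Let $\De$ be a supersimple $2-(n,4,\lambda)$ design which satisfies $(\triangle)$. Then one of the following holds:
\begin{itemize}
\item[(a)] $\De$ is one of the designs in Example~\ref{ex};
\item[(b)] $\De=\mathbb P_3$ and $\L_\infty(\De)=M_{13}$;
\item[(c)] $\De$ is full.
\end{itemize}
\end{thmb}

The third result assumes neither condition.

\begin{thmc}
\mbox{}
\begin{itemize}
\item[(a)] Every supersimple $2-(n,4,\lambda)$ design with $n\geq8\lambda+20$ is full.
\item[(b)] For each $\varepsilon>0$, all but finitely many supersimple $2-(n,4,\lambda)$ designs with $n\geq(4+\varepsilon)\lambda$ are full.
\end{itemize}
\end{thmc}

The designs $\De^a$ have $n=4\lambda+4$ and are not full, so the constant $4$ in part (b) cannot be lowered. Unlike Theorem~\ref{t:ggps}, our theorems depend on the classification of finite simple groups.

\subsection{Context and open problems}
By \cite[Theorem E]{GGS}, a design other than $\mathbb P_3$ is full if $n>9\lambda^2-12\lambda+5$; see also the survey \cite{Survey}. The closest earlier result to Theorem C is due to Gill and Ram\'irez \cite{GR}. They show that if $n>18\lambda-17$, then $\De$ is full, or is $\mathbb P_3$, or has as hole-stabilizer an alternating or symmetric group acting on subsets. They also show that $n>9\lambda-6$ forces primitivity. We borrow from these papers the strategy of playing short move sequences against bounds for the minimal degree. Our main additional tool is Lemma~\ref{l:key}, which restricts the short orbits of stabilizers.

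A Conway groupoid is \emph{exotic} if it is not a group but its hole-stabilizer is primitive. The central open problem is the following (\cite[Question 1.5]{GGPS}; compare \cite[Conjecture 1]{GGS}).

\begin{Qu}
Is every exotic Conway groupoid equal to $M_{13}$?
\end{Qu}

The answer is yes under the hypotheses of Theorem A, Theorem B or Theorem C(a). For each $\varepsilon>0$ there are at most finitely many counterexamples with $n\geq(4+\varepsilon)\lambda$. We have not settled the question in general. In particular, it remains open for Steiner quadruple systems.

\subsection{Structure of the paper}
Section~\ref{s:back} collects the tools, and Theorem A is proved in \S\ref{s:A}. In \S\ref{s:towards} we reduce Theorem B to the case of a $2$-transitive hole-stabilizer, which is treated in \S\ref{s:B}. Theorem C is proved in \S\ref{s:C}.

\section{Background}\label{s:back}

Throughout, $\De$ is a supersimple $2-(n,4,\lambda)$ design, and
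\[
G=\pi_\infty(\De),\qquad v=n-1,\qquad \nu=n-2\lambda-2 .
\]
Counting lines shows that $3\mid\lambda v$ and $12\mid\lambda nv$. We abbreviate $\{a,b,c\}$ to $abc$. Let $N(a,b)$ be the set of $\nu$ points fixed by $[a,b]$, and let $C(a,b)$ be the set of $2\lambda$ points other than $a,b$ which it moves. Thus $abc$ is collinear if $c\in C(a,b)$, and non-collinear if $c\in N(a,b)$. We write $\Gamma_x$ for the graph on $\Omega\setminus\{x\}$ in which $a$ has neighbourhood $\Gamma_x(a)=N(x,a)$.

\subsection{Moves and positions}
A \emph{position} is a tuple $(x;a_1,\dots,a_k)$ of distinct points; we call $x$ the \emph{hole}. Moving the hole to $y$ means applying $[x,y]$ to every entry. Positions related by a sequence of such moves are \emph{equivalent}, written $\sim$, and the equivalence classes are called \emph{classes}. The members of a class with hole $x$ form an orbit of $\pi_x(\De)=G^{[\infty,x]}$. So $G$ is $2$-transitive exactly when all positions $(x;a,b)$ are equivalent.

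\begin{Lem}\label{l:basic}
Let $x,a,b$ be distinct, and put $h=[x,a,b,x]$.
\begin{itemize}
\item[(a)] If $xab$ is non-collinear, then its six orderings are equivalent positions and $h$ interchanges $a$ and $b$. If $\{x,a,b,c\}$ is a line, then $(x;a,b)\sim(c;b,a)$ and $h$ fixes $a$ and $b$.
\item[(b)] The element $h$ fixes $N(x,a)\cap N(a,b)\cap N(b,x)$ pointwise. It fixes no other point of $(N(x,a)\cup N(x,b))\setminus\{a,b\}$.
\item[(c)] If $x,x',y,y'$ are distinct and $y\in N(x,x')$, then $[x,y,x',y',x]\neq1$.
\end{itemize}
\end{Lem}

\begin{proof}
Part (a) and the first assertion of (b) are immediate. Suppose that $h$ fixes $e\in N(x,a)\setminus\{b\}$. Then $e^{[a,b]}=e^{[b,x]}$. If this point $e'$ differed from $e$, then $\{a,b,e,e'\}$ and $\{x,b,e,e'\}$ would be lines with three common points. So $e$ lies in all three sets. The case $e\in N(x,b)$ is symmetric. For (c), note that $[x,y,x']$ sends $x'$ to $y$, whereas $[x,y',x']$ sends it to $y'$ or $x$.
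\end{proof}

\begin{Lem}\label{l:key}
Let $O$ be a union of classes of positions $(x;\bar a,c)$, where $\bar a=(a_1,\dots,a_k)$. Suppose that each $(x;\bar a)$ has at most $m$ extensions in $O$. Given $\bar a$, $c$ and a point $y$, there are at most $m$ points $x$ such that $(x;\bar a,c)\in O$ and $[x,y]$ fixes every $a_i$ but moves $c$.
\end{Lem}

\begin{proof}
For such an $x$, put $c'=c^{[x,y]}$. Then $(y;\bar a,c')\in O$, so there are at most $m$ possibilities for $c'$. If $y=c$, then $x=c'$. Otherwise $x$ is the fourth point of the unique line containing $y$, $c$ and $c'$.
\end{proof}

We shall also use one earlier classification.

\begin{Thm}[{\cite[Theorem D]{GGS}}]\label{t:D}
If $[\infty,a,b,\infty]=1$ whenever $\infty,a,b$ are collinear, then $\De$ is Boolean, $\mathbb P_3$ or full.
\end{Thm}

\subsection{2-transitive groups}
The $2$-transitive groups of degree $v$ which do not contain $\Alt(v)$ are listed in \cite[\S\S7.3--7.4]{Cam}. The following table gives upper bounds for the number of points fixed by a non-identity element.
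\begin{center}
\begin{tabular}{l|l}
type or socle & number of fixed points\\ \hline
affine of odd degree & $v/3$\\
affine of even degree, $\PSL_d(2)$, or $\Alt(7)$ with $v=15$ & $v/2$, and $v/4$ for order $3$\\
$\Sp_{2m}(2)$ with $m\geq3$ and $v=2^{m-1}(2^m\pm1)$ & $2^{2m-2}$, and $2^{m-2}(2^{m-1}+1)$ for order $3$\\
$\PSL_3(q)$ with $q\geq3$ & $q+\sqrt q+1$\\
$\PSL_d(q)$ with $d\geq4$, $q\geq3$ & $(v-1)/q+1$\\
$\PSL_2(q)$, $\PSU_3(q)$, Suzuki and Ree groups & $\sqrt{v-1}+1$, and $2$ if $v=6$\\
the others, with $v=11,12,22,23,24,176,276$ & $3,4,8,7,8,16,36$ respectively
\end{tabular}
\end{center}
These bounds come from the natural geometries, and from \cite{Atlas} for the last row. In the third row, the quadratic forms fixed by $g$ are a coset of the fixed space of $g$. If $g$ has order $3$, it preserves only one of the forms on the non-degenerate subspace $[V,g]$.

\begin{Lem}\label{l:2t}
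Let $H$ be $2$-transitive of degree $v$, not containing $\Alt(v)$.
\begin{itemize}
\item[(a)] Non-identity elements move at least $3v/7$ points, and elements of order $3$ move at least $3v/5$ points.
\item[(b)] If a non-identity element fixes more than $v/4+3$ points, then the stabilizer of some three points fixes a fourth.
\end{itemize}
\end{Lem}

\begin{proof}
Part (a) is read from the table. In (b), either $H$ is in one of the first three rows, or its socle is $\PSL_d(3)$. The fourth point is a fixed linear combination of the other three in the first case, and the remaining point of a projective line in the second.
\end{proof}

\section{Proof of Theorem A}\label{s:A}

In this section $\De$ satisfies (T) and $\nu>0$. By Theorem~\ref{t:ggps}, it is enough to show that $\De$ satisfies $(\triangle)$ or is full.

\subsection{Parameters}
We recall some standard facts \cite{Tay,BH}. Each $\Gamma_x$ is strongly regular with parameters $(v,2\mu,f,\mu)$, where $\nu=2\mu$. Both $\Gamma_x$ and its complement are connected. Let $r>0$ and $-t<-1$ be the non-principal eigenvalues, and put $\rho=2r+1$ and $\sigma=2t-1$. Then
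\begin{equation}\label{e:par}
v=\rho\sigma,\quad \mu=rt,\quad \lambda=2\mu-f-1=(r+1)(t-1),\quad f=rt+r-t=\tfrac14(\rho-3)(\sigma+3)+1 .
\end{equation}
The number $v$ is odd. There are two cases.
\begin{itemize}
\item[(P1)] $\rho=\sigma$. Then $v=4\lambda+1$ and $f=(v-5)/4$. The divisibility conditions on $\lambda$ give $v\equiv1\pmod 8$ and $v\neq17$.
\item[(P2)] $\rho$ and $\sigma$ are distinct odd integers, at least $3$, and the multiplicity $n\rho/(\rho+\sigma)$ is an integer.
\end{itemize}
Thus $r\geq1$ and $f\geq1$. If one of $\rho,\sigma$ is $3$, then $\rho+\sigma$ divides $24$. It follows that
\begin{equation}\label{e:small}
\rho,\sigma\geq5\quad\text{unless}\quad v\in\{9,15,27,63\}.
\end{equation}

Let $H_C(a,b)$ and $H_N(a,b)$ be the subgraphs of $\Gamma_a$ induced on $C(a,b)$ and $N(a,b)$. They are regular of valency $\mu$ and $f$ respectively. By (T), the neighbours of a vertex $x$ in either graph are precisely the points $y$ for which $[x,y]$ fixes both $a$ and $b$. By interlacing, both graphs have second eigenvalue at most $r$. So the number of edges between a set $A$ of vertices and its complement $\bar A$ satisfies
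\begin{equation}\label{e:cut}
e(A,\bar A)\geq\frac{r}{2r+2}|A||\bar A|\ \text{ in }H_C(a,b),\qquad e(A,\bar A)\geq\frac{r-1}{2r}|A||\bar A|\ \text{ in }H_N(a,b).
\end{equation}
In particular, $H_C(a,b)$ is connected.

\begin{Lem}\label{l:crit}
If $N(a,b)=N(c,d)$ for every line $\{a,b,c,d\}$, then $(\triangle)$ holds.
\end{Lem}

\begin{proof}
Let $\{a,b,c,d\}$ and $\{a,b,e,e'\}$ be distinct lines. Then $e\in C(c,d)$, so there is a line $\{c,d,e,e''\}$, and $N(e,e'')=N(c,d)=N(a,b)=N(e,e')$. Distinct vertices of $\Gamma_e$ have distinct neighbourhoods, so $e''=e'$.
\end{proof}

\subsection{Reduction to the 2-transitive case}

\begin{Lem}\label{l:coll}
All positions $(x;a,b)$ with $xab$ collinear are equivalent.
\end{Lem}

\begin{proof}
As $H_C(a,b)$ is connected, the class $\kappa(a,b)$ of such a position depends only on $(a,b)$. Lemma~\ref{l:basic}(a) gives $\kappa(a,b)=\kappa(b,a)$. Let $x\in C(a,b)$, and choose $y\in N(a,b)\cap C(b,x)$; there are $\mu$ such points. Let $\{b,x,y,z\}$ be a line. By (T), $axy$ is non-collinear. Moving the hole to $y$ therefore gives $(x;a,b)\sim(y;a,z)$ and $(b;a,x)\sim(y;a,z)$. Hence $\kappa(a,b)=\kappa(a,x)$. Since the complement of $\Gamma_a$ is connected, $\kappa$ is constant.
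\end{proof}

\begin{Prop}\label{p:A2}
Either $(\triangle)$ holds or $G$ is $2$-transitive.
\end{Prop}

\begin{proof}
Suppose that $G$ is not $2$-transitive. The positions $(x;a,b)$ outside the class in Lemma~\ref{l:coll} are the orderings of a non-empty set $R$ of non-collinear triples. We claim that
\begin{equation}\label{e:R}
\text{if $xab\in R$ and $\{x,a,y,z\}$ is a line, then $yzb\in R$.}
\end{equation}
If $y\in N(x,b)$, then $(x;a,b)\sim(y;z,b)$. So $yzb\in R$, and (T) gives $z\notin N(x,b)$. Thus each of the $\lambda$ lines through $x$ and $a$ contains at most one point of $C(x,a)\cap N(x,b)$. This set has size $2\mu-f-1=\lambda$, so each line contains exactly one, and \eqref{e:R} follows.

If $R$ contains all non-collinear triples, then \eqref{e:R} and Lemma~\ref{l:crit} give $(\triangle)$. Suppose it does not. Let $R_x$ be the graph on $\Omega\setminus\{x\}$ with edges $\{a,b\}$ for $xab\in R$. The group $\pi_x(\De)$ preserves $R_x$ and is transitive on its ordered non-edges, and hence on its vertices. Take a non-collinear triple $xab\notin R$. If $c$ were a common neighbour of $a$ and $b$ in $R_x$, then $abc$ would be non-collinear by (T), giving $(b;x,a)\sim(c;x,a)$, which is false. So no non-edge has a common neighbour, and every $R_x$ is a disjoint union of cliques of equal size. This size divides $v$, so it is at least $3$.

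Take a triangle $a,b,c$ in $R_x$ and a line $\{x,a,y,z\}$. By \eqref{e:R}, $yzb,yzc\in R$, so $ybc\in R$. Now $x,c,y$ is a path in $R_b$, so $xyb\in R$. Then $a,b,y$ is a path in $R_x$, so $xay\in R$. But $xay$ is collinear, a contradiction.
\end{proof}

\subsection{The 2-transitive case}

\begin{Prop}\label{p:third}
If $G$ is $2$-transitive and the stabilizer of two points fixes a third, then $(\triangle)$ holds.
\end{Prop}

\begin{proof}
There is a class of positions $(x;a,b,c)$ in which every $(x;a,b)$ has exactly one extension; write $c=\tau(x;a,b)$. Suppose that $xab$ is collinear. Then $[x,a,b,x]$ fixes $a$ and $b$, and hence $c$. By (T), the point $c$ cannot lie in all of $N(x,a)$, $N(x,b)$ and $N(a,b)$. So Lemma~\ref{l:basic}(b) and (T) show that all triples in $\{x,a,b,c\}$ are collinear.

In $H=H_C(a,b)$, let $A=\{x':\tau(x';a,b)=c\}$. By the last paragraph, $A$ contains neither $c$ nor any of the $\mu$ neighbours of $c$ in $H$. Let $x'\in A$, and let $y$ be adjacent to $x'$ in $H$. Applying (T) to $\{x',y,a,c\}$ shows that $[x',y]$ fixes $c$, so that $y\in A$, unless $y$ is a neighbour of $c$. By Lemma~\ref{l:key}, each neighbour of $c$ has at most one neighbour in $A$. Hence
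\[
|A|(\mu-|A|+1)\leq e(A,\bar A)\leq\mu ,
\]
and so $|A|=1$ or $|A|\geq\mu$. Suppose that $|A|\geq\mu$. As $|\bar A|\geq\mu+1$, we get $\mu+1\leq\lambda\leq2\mu-2$. Thus $\mu\geq3$ and $|A||\bar A|\geq\mu(2\lambda-\mu)\geq5\mu$. Now \eqref{e:cut} gives $e(A,\bar A)\geq5\mu/4$, a contradiction.

So $A=\{x\}$. In $\Gamma_x$, therefore, the pairwise non-adjacent vertices $a,b,c$ have no common neighbour. Each has $2\mu$ neighbours and any two share $\mu$, so
\begin{equation}\label{e:sum}
N(x,c)=\Gamma_x(a)\,\triangle\,\Gamma_x(b)=N(a,b).
\end{equation}

Now let $\{x,c,y,d\}$ be any line, and choose $a\in\Gamma_x(y)\setminus\Gamma_x(c)$. By $2$-transitivity, $c=\tau(x;a,b)$ for some $b$. The stabilizers of $(a,b)$ and $(a,c)$ in $\pi_x(\De)$ have the same order, so they are equal. Hence $[x,a,c,x]$ fixes $b$, and $xab$ is collinear as in the first paragraph. By \eqref{e:sum}, $y\in\Gamma_x(b)$. Thus $[x,y]$ fixes $a$ and $b$, the triple $yab$ is collinear, and $d=\tau(y;a,b)$. Applying \eqref{e:sum} twice gives $N(y,d)=N(a,b)=N(x,c)$, and Lemma~\ref{l:crit} completes the proof.
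\end{proof}

\begin{Lem}\label{l:proj}
If $G$ has socle $\PSL_d(q)$ with $d\geq3$, acting on projective points, and $r>1$, then
\[
\nu\delta(\delta q-1)\leq(q-1)\Bigl(\frac{2(q-1)r}{r-1}-1\Bigr),\qquad\text{where }\ \delta=\frac{\nu-1}{v-1}.
\]
\end{Lem}

\begin{proof}
Each $\Omega\setminus\{x\}$ carries a projective space, and moves preserve these structures. Let $a,b,c$ be distinct points of a projective line at $x$. Let $H$ be whichever of $H_C(a,b)$ and $H_N(a,b)$ contains $x$. Let $A$ consist of the vertices $y\neq c$ of $H$ such that $(y;a,b,c)\sim(x;a,b,c)$, and $yac$ is collinear if and only if $xac$ is.

If $y\in A$, $z$ is adjacent to $y$, and $[y,z]$ fixes $c$, then $z\in A$ by (T). So $A$ contains $x$ and all common neighbours of $a,b,c$ in $\Gamma_x$, and Lemma~\ref{l:key} gives $e(A,\bar A)\leq(q-1)|\bar A|$. Also $\bar A\neq\emptyset$, because either $c\in\bar A$, or $c$ is adjacent in $\Gamma_a$ to exactly half of the vertices of $H$. By \eqref{e:cut}, $|A|\leq2(q-1)r/(r-1)$.

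Count the tuples $(y,a,b,c)$ with $a,b,c\in\Gamma_x(y)$ distinct and on a projective line. We have shown that there are at most $v(v-1)(q-1)(2(q-1)r/(r-1)-1)$. Given $y$ and $a$, the other $\nu-1$ points of $\Gamma_x(y)$ are distributed among $(v-1)/q$ projective lines through $a$. By convexity, there are at least $v\nu(\nu-1)(\delta q-1)$ tuples.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $\De$ is not full and that $(\triangle)$ fails. Then $G$ is $2$-transitive of odd degree. Proposition~\ref{p:third} excludes the affine groups, $\PSL_d(2)$ and $\Alt(7)$. The degrees $11$ and $23$ satisfy neither (P1) nor (P2). By Lemma~\ref{l:basic}, some non-identity element of $G$ fixes at least $f$ points. By \eqref{e:par}, $f>v/10+1$ if $\rho\geq5$, and $f>v/7+1$ if $\rho\geq7$. Three cases remain.

\emph{The socle is $\PSL_2(q)$, $\PSU_3(q)$ or a Suzuki group, with $q$ even.} Here $v-1$ is a power of $2$, and $f\leq\sqrt{v-1}+1$. If $v=9$, then $\lambda=2$ and $G$ contains odd permutations, which $\mathrm{P\Gamma L}_2(8)$ does not. Otherwise \eqref{e:small} gives $v<100$, so $v\in\{33,65\}$. Neither satisfies (P2), and in case (P1) the values $f=7,15$ are too large.

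\emph{The socle is $\PSL_3(q)$ with $q\geq3$.} The degree $v=q^2+q+1$ is prime to $5$ and is not an exception in \eqref{e:small}. In case (P1) we have $q\geq7$. So $\rho,\sigma\geq7$ in both cases, and $v/7+1<f\leq q+\sqrt q+1$. This leaves $v\in\{57,73\}$. Then (P1) holds, and the values $f=13,17$ are too large.

\emph{The socle is $\PSL_d(q)$ with $d\geq4$ and $q\geq3$.} Here $v\geq85$, so $r\geq2$. From \eqref{e:par} we get $\nu/v>\delta>r/(2r+1)\geq2/5$. Lemma~\ref{l:proj} now gives
\[
v<\frac{125(q-1)(4q-5)}{4(2q-5)} .
\]
The odd degrees satisfying this are $85$ and $341$, with $q=4$, and $121$, with $q=3$. The first two satisfy neither (P1) nor (P2). For $v=121$ we have $r=5$, $\nu=60$ and $\delta=59/120$, so the two sides in Lemma~\ref{l:proj} are approximately $14$ and $8$. This is a final contradiction.
\end{proof}

\section{Towards a proof of Theorem B}\label{s:towards}

In this section and the next, $\De$ satisfies $(\triangle)$ and $\nu>0$. Put $K=2\lambda+2$, and write $B_s$ for the support of an elementary move $s\neq1$, so that $|B_s|=K$. As observed in \cite[Lemma 4.3]{GGPS}, condition $(\triangle)$ gives $[a,b]=[c,d]$ for every line $\{a,b,c,d\}$. Thus $s=[e,e^s]$ for every $e\in B_s$.

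The sets $B_s$ are the $n(n-1)/K$ blocks of a $2-(n,K,K-1)$ design. Mann's inequality \cite{Mann} states that a $2$-design on $n$ points, with a proper block repeated $j$ times, has at least $jn$ blocks. Hence
\begin{equation}\label{e:mann}
\text{if $j$ elementary moves have the same support, then $n>jK$.}
\end{equation}

\subsection{Trios}
The \emph{trio} of a triple $xab$ is the set of three moves $s=[x,a]$, $t=[x,b]$ and $u=[a,b]$. All triples on a line have the same trio. We claim that
\begin{equation}\label{e:trio}
e\in B_s\cap B_t\quad\text{implies}\quad [e^s,e^t]=u .
\end{equation}
This is clear if $e=x$. Otherwise $(a,e^s)$ and $(b,e^t)$ are $2$-cycles of $[x,e]$. Either they coincide, in which case $e^s=b$ and $e^t=a$, or their union is a line. Both possibilities give \eqref{e:trio}.

Adjoining a symbol $0$ to a trio, we regard it as a $2$-dimensional space over $\F_2$. More generally, let $\ell$ be a line and $b\notin\ell$. The trio of $\ell$ and the four moves $[b,p]$, $p\in\ell$, are the non-zero vectors of a $3$-dimensional space $E(\ell,b)$, whose planes are trios.

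Let $E$ be a space of either kind. Given a point $e$, label it $0$, and label $e^w$ by $w$ for each $w\in E$ which moves $e$. By \eqref{e:trio}, this identifies the $\langle E\rangle$-orbit of $e$ with a subset $Y$ of $E$, defined up to translation. The move $w$ interchanges $y$ and $y+w$ when both are in $Y$, and fixes the other points of $Y$.

In particular, the orbits of a trio $\{s,t,u\}$ are of four kinds:
\begin{itemize}
\item $\alpha$ lines, on each of which it induces a Klein four-group;
\item $\beta$ non-collinear triples, on each of which it induces $\Sym(3)$;
\item $3\gamma$ pairs, each moved by just one of $s,t,u$, with $\gamma$ pairs for each;
\item $\phi$ fixed points.
\end{itemize}
Thus
\begin{equation}\label{e:count}
K=4\alpha+2\beta+2\gamma,\qquad n=4\alpha+3\beta+6\gamma+\phi .
\end{equation}
The product $sut$ is trivial on the lines, agrees with $u$ on the triples, and interchanges the points of each pair. We call the trio \emph{degenerate} if $\beta=\gamma=0$, or equivalently if $B_s=B_t=B_u$. We call it \emph{mixed} if $\alpha,\beta>0$.

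\begin{Lem}\label{l:seven}
Suppose that the trio of a line $\ell$ is mixed, and let $b$ lie in one of its orbits of size $3$. Then the orbit $Y_0$ of $\langle E(\ell,b)\rangle$ containing $\ell$ has size $7$. For $x\in Y_0$, the move sequences from $x$ to $x$ within $Y_0$ induce $\Sym(6)$ on $Y_0\setminus\{x\}$.
\end{Lem}

\begin{proof}
Exactly six of the seven moves move $b$, so we may identify $Y_0$ with $E(\ell,b)\setminus\{0\}$. For distinct $p,q\in Y_0\setminus\{x\}$, the sequence $[x,x+p,x+q,x]$ is the product of the moves $p$, $p+q$ and $q$. It induces the transposition $(p,q)$ on $Y_0$.
\end{proof}

\begin{Lem}\label{l:sym}
The class of $(x;x^s,x^t)$ depends only on $(s,t)$. If the trio of $xab$ is not degenerate, then all six orderings of $xab$ are equivalent.
\end{Lem}

\begin{proof}
If $x,y\in B_s\cap B_t$, then $[x,y]$ sends $(x;x^s,x^t)$ to $(y;y^s,y^t)$. Call this class $\kappa(s,t)$. If $\beta>0$, then the trio belongs to a non-collinear triple, and Lemma~\ref{l:basic}(a) applies.

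Otherwise $\gamma>0$ and there is a line $\{x,a,b,c\}$. Take $e\in B_s\setminus(B_t\cup B_u)$. Both $[a,e]$ and $[e,x]$ fix $c$, so $[x,a,e,x]$ fixes $a$ and sends $b$ to $c$. Thus $\kappa(s,t)=\kappa(s,u)$ and $\kappa(t,s)=\kappa(u,s)$. The same holds with $s,t,u$ permuted, so all six classes agree.
\end{proof}

\subsection{Reduction to the 2-transitive case}

\begin{Lem}\label{l:non}
All positions $(x;a,b)$ with $xab$ non-collinear are equivalent.
\end{Lem}

\begin{proof}
Fix $a,b$, and let $x,y\in N(a,b)$ be distinct. We compare $(x;a,b)$ with $(y;a,b)$.

If neither $xya$ nor $xyb$ is collinear, then $[x,y]$ carries one to the other. If both are collinear, put $s=[x,a]$ and $t=[x,b]$. Then
\[
(x;a,b)\sim(y;y^s,y^t)\sim(y^s;y,y^t)\sim(b;y,a)\sim(y;a,b).
\]
For the third step, note that $b\notin B_s$ and that $\{y^s,y^t,a,b\}$ is a line. Finally, suppose that $xya$ is collinear and $xyb$ is not. Unless the trio of $xya$ is degenerate, Lemma~\ref{l:sym} gives
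\[
(x;a,b)\sim(b;x,a)\sim(y;x,a)\sim(x;y,a)\sim(b;y,a)\sim(y;a,b).
\]

So if the two positions are inequivalent, then $B_{[a,x]}=B_{[a,y]}$ or $B_{[b,x]}=B_{[b,y]}$. Let $j$ be the largest number of moves with a common support. Every point of $N(a,b)$ gives a position inequivalent to one of these two, so $\nu\leq4(j-1)$. This contradicts \eqref{e:mann}, which gives $\nu>(j-1)K$. Hence all non-collinear triples containing $a$ and $b$ have the same class $\chi(a,b)$.

It remains to show that $\chi(x,a)=\chi(x,b)$ for distinct $x,a,b$. This is clear if $xab$ is non-collinear, or if $N(x,a)$ meets $N(x,b)$. Otherwise the trio of $xab$ has $\alpha>0$ and $\gamma=\phi=0$, so it is mixed. In the set $Y_0$ of Lemma~\ref{l:seven}, the non-collinear positions $(x;a,x+a)$ and $(x;b,x+b)$ are then equivalent.
\end{proof}

\begin{Prop}\label{p:B2}
Either {\rm(T)} holds or $G$ is $2$-transitive.
\end{Prop}

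\begin{proof}
Let $O$ be the class in Lemma~\ref{l:non}, and note that its existence makes $G$ transitive. Suppose that $(x;a,b)\notin O$. Its trio has $\beta=0$, by Lemma~\ref{l:sym}. It also has $\phi=0$, since a fixed point $e$ would give $(x;a,b)\sim(e;a,b)\in O$. By \eqref{e:count}, $n<3K$. So by \eqref{e:mann} no trio is degenerate, and every trio has a well-defined class.

Fix a move $u$. Let $\{s,t,u\}$ be the trio of a line, and let $W$ be the union of its orbits of size $4$. Then $W$ is a non-empty proper $u$-invariant subset of $B_u$. Let $\{a,b\}\subset W$ and $\{e,e^u\}\subset B_u\setminus W$ be $2$-cycles of $u$, and put $x=a^s$. We claim that the line $\{a,b,e,e^u\}$ has the same class as $\{s,t,u\}$. If $e\notin B_s\cup B_t$, then $(x;a,b)\sim(e;a,b)$. Otherwise exactly three triples in $\{x,a,b,e\}$ are collinear, so both trios have $\beta>0$ and both have class $O$. This proves the claim.

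Any two non-trivial cuts of a complete graph have a common edge. Applying this to the complete graph on the $2$-cycles of $u$, we see that all lines whose trios contain $u$ have the same class. By transitivity, one such line has a class other than $O$, whatever $u$ is. So every line has a class other than $O$, and hence has $\beta=\phi=0$. This is condition (T).
\end{proof}

\section{Proof of Theorem B}\label{s:B}

If $\nu=0$, then (T) holds. So by Theorem~\ref{t:ggps} we may assume that $\nu>0$, that (T) fails, and that $\De$ is neither $\mathbb P_3$ nor full. Then $G$ is $2$-transitive by Proposition~\ref{p:B2}. We shall construct elements which contradict Lemma~\ref{l:2t}(a).

\begin{Lem}\label{l:nomix}
No trio is mixed.
\end{Lem}

\begin{proof}
Otherwise take $E=E(\ell,b)$ and $Y_0$ as in Lemma~\ref{l:seven}. Let $\Sigma\leq\langle E\rangle$ be the group of move sequences from $b$ to $b$ within $Y_0$.

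Let $Y\subseteq E$ be an orbit with $|Y|\neq7$. Some plane $\{0,s,t,u\}$ has no coset meeting $Y$ in exactly three points. Indeed, for $|Y|=5,6$ we may put the complement of $Y$ in one coset; for $|Y|=3,4$ we may put exactly two points of $Y$, or all four, in one coset; and otherwise any plane will do. Then $(st)^2$ is trivial on $Y$ and is a $3$-cycle on $Y_0$. It is also a closed move sequence around the coset of the plane which lies in $Y_0$, so it is conjugate in $\langle E\rangle$ to an element of $\Sigma$. Hence the kernel of $\Sigma$ on $Y$ induces a group containing $\Alt(6)$ on $Y_0\setminus\{b\}$.

Since $\Alt(6)$ is perfect, taking commutators shows that the same is true of the intersection of all these kernels. All orbits of size $7$ are isomorphic $\langle E\rangle$-sets. So some element of $\Sigma$ is a $3$-cycle on each of them and is trivial elsewhere. It has order $3$ and moves at most $3n/7<3v/5$ points, a contradiction.
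\end{proof}

As (T) fails and no trio is mixed, the trio of some line has $\phi>0$. By Theorem~\ref{t:D}, the trio of some line is not degenerate. If any trio is degenerate, then $n>3K$ by \eqref{e:mann}, and \eqref{e:count} shows that every trio has $\phi>0$. So in all cases there is a line $\ell$ whose trio $\{s_1,s_2,s_3\}$ has
\[
\beta=0,\qquad \omega:=2\gamma>0,\qquad \phi>0.
\]
Let $b$ be a fixed point of this trio. Put $E=E(\ell,b)$ and $\Pi=\{0,s_1,s_2,s_3\}$.

Every other plane of $E$ is the trio of a non-collinear triple $bpq$. By Lemma~\ref{l:nomix}, no orbit of $\langle E\rangle$ contains a coset of such a plane. Also, no orbit meets a coset of $\Pi$ in exactly three points. If we record the sizes of its intersections with the two cosets of $\Pi$, an orbit therefore has type
\[
(4,1),\quad(4,0),\quad(2,2),\quad(2,1),\quad(2,0),\quad(1,1)\quad\text{or}\quad(1,0),
\]
and in type $(2,2)$ the two pairs are moved by different $s_i$. Define:
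\begin{itemize}
\item $a_i$, the number of points in orbits of type $(2,2)$ on which $s_i$ is trivial;
\item $c_i$, the number of points in orbits of type $(2,1)$ on which $s_i$ is non-trivial;
\item $d$, the number of points in orbits of type $(1,1)$;
\item $z$, the number of orbits of type $(4,1)$, so that $1\leq z\leq\alpha$.
\end{itemize}
Put $a=\sum a_i$ and $c=\sum c_i$, and let $\{i,j,k\}=\{1,2,3\}$. Counting the points in pairs moved by $s_i$, the supports of the four moves outside $\Pi$, and all points, we obtain
\begin{equation}\label{e:three}
\omega\geq\tfrac12(a_j+a_k)+\tfrac23c_i,\qquad 4K=8z+2a+\tfrac43c+d,\qquad v\geq K+2\omega+\tfrac13c+d .
\end{equation}
Moreover $K=4\alpha+\omega$.

The two $2$-cycles $(p,q)$ of $s_i$ on $\ell$ give two elements $[b,p,q,b]$ of $\pi_b(\De)$; call them $h_i$ and $h_i'$. The description of the product of a trio following \eqref{e:count} shows that they act as follows.
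\begin{itemize}
\item On types $(4,1)$, $(4,0)$ and $(2,0)$, both agree with $s_i$. The same holds on types $(2,2)$ and $(2,1)$ when $s_i$ is non-trivial there.
\item On the remaining orbits of type $(2,2)$, they are the two double transpositions which interchange the pairs.
\item On the remaining orbits of type $(2,1)$, they are distinct transpositions.
\item On type $(1,1)$, exactly one of them is non-trivial.
\end{itemize}
So $(h_ih_i')^2$ has order dividing $3$ and moves $c_j+c_k$ points, while $(h_ih_i')^3$ moves $a_i+d$ points. If $c=0$, then $(h_jh_k)^2$ moves $a_j+a_k$ points.

\emph{Case 1: $c>0$.} If just one $c_i$ is non-zero, then an element of order $3$ moves $c$ points, while \eqref{e:three} gives $v\geq3\omega+c/3\geq7c/3$. Otherwise an element of order $3$ moves at most $2c/3$ points, while \eqref{e:three} gives $K>c/3$ and $\omega\geq2c/9$, so that $v>10c/9$. In both cases fewer than $3v/5$ points are moved, a contradiction.

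In the remaining cases $c=0$, so $d=4K-8z-2a\geq4\omega+8-2a$.

\emph{Case 2: $c=a=0$.} Then $v>3\omega+d>7\omega$. The closed move sequence $s_1s_2s_3$ moves $3\omega<3v/7$ points, a contradiction.

\emph{Case 3: $c=0$ and $a>0$.} Suppose that $a_1\leq a_2\leq a_3$. Then $a_2+a_3>0$. Also $a_1+d>0$, since $a_1=0$ implies $2a\leq4\omega$ and hence $d\geq8$. So both numbers are at least $3v/7$. By \eqref{e:three},
\[
v>\tfrac12a+\tfrac14d+(a_2+a_3)+d=\tfrac12a_1+\tfrac32(a_2+a_3)+\tfrac54d\geq\tfrac54(a_1+d)+\tfrac98(a_2+a_3)\geq\tfrac{57}{56}v .
\]
This contradiction proves Theorem B.\qed

\section{Proof of Theorem C}\label{s:C}

\subsection{The explicit bound}
Suppose that $n\geq8\lambda+20$ and that $\De$ is not full. Given $a,b$, join $x,y\in\Omega\setminus\{a,b\}$ when $[x,y]$ fixes both $a$ and $b$. Every component of this graph has at least $n-4\lambda-2>(n-2)/2$ vertices, so the graph is connected. Hence the class $\kappa(a,b)$ of $(x;a,b)$ does not depend on $x$. By Lemma~\ref{l:basic}(a), $\kappa(b,a)=\kappa(a,b)=\kappa(a,c)$ whenever $abc$ is non-collinear. As $\nu>v/2$, each $\Gamma_a$ is connected. So $\kappa$ is constant and $G$ is $2$-transitive.

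For a non-collinear triple, $[x,a,b,x]$ is non-trivial and fixes at least $n-6\lambda-3>v/4+3$ points other than $x$. By Lemma~\ref{l:2t}(b), there is a class $O$ of positions $(x;a_1,a_2,a_3,c)$ to which Lemma~\ref{l:key} applies with $m=1$.

Let the \emph{weight} of such a position be the number of $y$ for which $[x,y]$ moves $c$ and fixes each $a_i$. Each $[x,y]$ moves $2\lambda+1$ points other than $x$. So, by $2$-transitivity, the average weight over $O$ is at least $(2\lambda+1)(1-6\lambda/(n-2))$.

Now fix $a_1,a_2,a_3,c$. If some hole $x$ completes them to a member of $O$, then so does every $y$ for which $[x,y]$ fixes all four points. This gives at least $n-8\lambda-4$ holes. By Lemma~\ref{l:key}, the weights of these positions sum to at most $n-3$. Therefore
\[
(2\lambda+1)\cdot\frac{n-6\lambda-2}{n-2}\cdot\frac{n-8\lambda-4}{n-3}\leq1 .
\]
The left side increases with $n$, and at $n=8\lambda+20$ it equals $\frac{(8\lambda+4)(8\lambda+72)}{(8\lambda+17)(8\lambda+18)}>1$. This proves part (a).

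\subsection{The sharp constant: primitivity}
Suppose that part (b) fails. Then there are a constant $\eta>0$ and a sequence of designs, none of them full, with
\[
n\to\infty\qquad\text{and}\qquad \nu\geq(\tfrac12+\eta)n .
\]
Asymptotic notation and the word \emph{bounded} refer to this sequence, and we pass to subsequences freely. Any two sets $N(a,b)$ have at least $2\eta n$ common points. Each $\Gamma_x$ is connected, so $G$ is transitive by Lemma~\ref{l:basic}(a).

\begin{Lem}\label{l:large}
Some non-identity element of $G$ fixes at least $\eta^2n$ points, and every non-trivial suborbit of $G$ has length at least $2\eta^2n$.
\end{Lem}

\begin{proof}
Fix $x,x'$. The $\nu$ sets $N(x,y)\cap N(x',y)$, for $y\in N(x,x')$, each have size at least $2\eta n$. By the Cauchy--Schwarz inequality, two of them have more than $\eta^2n$ common points. Now apply Lemma~\ref{l:basic}(c).

Let $O$ be the class of positions corresponding to a suborbit of length $k$. Choose $a,b$ such that $A=\{x:(x;a,b)\in O\}$ is non-empty. If $x\in A$, then $A\supseteq N(x,a)\cap N(x,b)$, so $|A|\geq2\eta n$. By Lemma~\ref{l:key}, $\sum_{x\in A}|N(x,a)\setminus N(x,b)|\leq kn$. Some term is therefore at most $k/(2\eta)$, whence $|A|\geq\nu-k/(2\eta)$. Each $y\in A\cap N(a,b)$ gives $(a;y,b)\in O$, and there are only $k$ such $y$. Thus $k\geq2\eta n-k/(2\eta)$, and the bound follows.
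\end{proof}

\begin{Lem}\label{l:prim}
The group $G$ is primitive for large $n$.
\end{Lem}

\begin{proof}
Suppose that $G$ preserves a non-trivial partition into $m$ blocks. By Lemma~\ref{l:large}, $m$ is bounded. Transport the partition to each $\Omega\setminus\{x\}$, and label its blocks by $1,\dots,m$. Let $f(x,a)$ be the label at $x$ of the block containing $a$, and let $g_{xy}\in\Sym(m)$ be induced by $[x,y]$. Then $g_{yx}=g_{xy}^{-1}$ and $f(x,y)^{g_{xy}}=f(y,x)$. By Lemma~\ref{l:basic}(a),
\begin{equation}\label{e:hol}
\text{$g_{xa}g_{ab}g_{bx}$ fixes $f(x,a)$ and $f(x,b)$ if $xab$ is collinear, and interchanges them otherwise.}
\end{equation}

Call a set $P$ \emph{flat} if there is a label $i$ with $g_{xx'}=1$ and $f(x,x')=i$ for all distinct $x,x'\in P$. We claim that for each fixed $M$ there is a constant $R(M)$ such that every set of $R(M)$ points contains a flat set of size $M$. Order $\Omega$. Ramsey's theorem provides a subset $P$ of size $\max(M,2m\cdot m!)$ on which $(g_{xx'},f(x,x'))$ takes a constant value $(g,i)$ for $x<x'$. Given a label $j$, averaging provides $y\notin P$ with $f(x,y)=j$ for more than $m!$ points $x\in P$. Two of these, say $x<x'$, have $g_{xy}=g_{x'y}$. By \eqref{e:hol}, $g$ preserves $\{i,j\}$. This holds for every $j$, including $j=i$, so $g=1$. The claim follows.

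Let $P$ be flat with label $i$. For $y\notin P$, define $\psi_y(x)=i^{g_{xy}}$ for $x\in P$. By \eqref{e:hol}, for distinct $x,x'\in P$,
\begin{equation}\label{e:psi}
\psi_y(x')=\psi_y(x)\ \text{ if $xx'y$ is collinear},\qquad \psi_y(x')=f(y,x)\ \text{ otherwise}.
\end{equation}
Suppose that $\psi_y$ is not constant. Then it takes exactly two values, and $f(y,x)$ is the value other than $\psi_y(x)$. If $\psi_y(x)\neq\psi_y(x')$, then $[x,x']$ fixes $y$, so $f(x,y)=f(x',y)$. Hence $f(x,y)$ is a label $j_y\neq i$ which does not depend on $x\in P$.

There are at most $m^3R(2)$ distinct non-constant functions $\psi_y$. Otherwise we could find $y,y'$ with $g_{yy'}=1$ and $j_y=j_{y'}=j$, such that $\psi_y$ and $\psi_{y'}$ are distinct but have the same two values. At a point $x$ where they differ, $j^{g_{xy}}=f(y,x)=\psi_{y'}(x)=i^{g_{xy'}}$. So $g_{xy}g_{yy'}g_{y'x}$ sends $j$ to $i$, whereas by \eqref{e:hol} it fixes $j$.

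Now take $P$ of bounded size greater than $2^{m^3R(2)}$. It contains distinct $x,x'$ with $\psi_y(x)=\psi_y(x')$ for all $y\notin P$. By \eqref{e:psi}, every $y\in N(x,x')\setminus P$ has $f(x,y)=i$. Thus $\nu\leq v/2+|P|$, a contradiction.
\end{proof}

\begin{Lem}\label{l:linear}
There is a vector space $V$ over a field of bounded order $q$, with $|V|=O(n)$, such that $G$ acts by collineations on a set $X$ of points of $\mathbb P(V)$, and this is its action on $\Omega\setminus\{\infty\}$. Every hyperplane contains at most $(\frac12+o(1))n$ points of $X$, and every non-identity element of $G$ fixes at most $(\frac12+o(1))n$ points of $X$.
\end{Lem}

\begin{proof}
We combine the O'Nan--Scott theorem \cite[Chapter 4]{Cam} with Lemma~\ref{l:large}. If $G$ preserves a product structure $\Delta^k$ with $k\geq2$, then it has a non-trivial subdegree at most $k|\Delta|=o(n)$. If $G$ is of diagonal type with socle $T^k$, then it has one which is at most $k$ times the number of involutions in $T$. This is again $o(n)$, since the proportion of involutions in a simple group tends to zero \cite{BF}. If $G$ is affine in characteristic $p$, then $p\leq\eta^{-2}$, and we take $X$ to be the complement of a hyperplane.

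So let $G$ be almost simple. Suppose that its socle is $\Alt(k)$. The actions on subsets of size at least $2$ and on partitions have a non-trivial subdegree $o(n)$, obtained by exchanging two letters. In the other actions, apart from the natural one, a point stabilizer is primitive on $k$ letters and has order at most $4^k=o(n)$ \cite{PS}. Thus the socle is of Lie type.

By \cite[Theorem 1]{LS}, the proportion of points fixed by a non-identity element tends to zero uniformly as the order of the field grows. So the field is bounded, and $G$ is classical of unbounded dimension. By \cite[Theorem $(\star)$]{LSh}, in a non-subspace action an element $g$ of prime order fixes a proportion less than $|g^G|^{-c}$ of the points, for an absolute constant $c>0$. Hence $G$ has a subspace action. It acts on an orbit of subspaces of the natural module, on pairs of subspaces, or, for a symplectic group in characteristic $2$, on quadratic forms.

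For pairs, those sharing a member with a given pair form a union of suborbits of size $o(n)$. For subspaces of dimension and codimension at least $2$, so do those meeting a given one in the least possible positive codimension. So $G$ acts on $1$-spaces of the natural module or its dual, or on quadratic forms. In the last case let $V$ be the space spanned by these forms. In all cases $X$ is the whole projective space or is defined by a non-degenerate quadratic or Hermitian condition. The standard counts give $|V|=O(n)$, and show that a hyperplane contains at most $(1/q+o(1))n$ points of $X$.

Finally, all but $O(|V|^{1/2})$ of the fixed points of a non-identity collineation lie in one hyperplane.
\end{proof}

\subsection{The sharp constant: conclusion}
Identify each $\Omega\setminus\{x\}$ with $X$ by means of $[x,\infty]$. Every move then induces a collineation. When $x$ is understood, write $S_y=N(x,y)\subset X$.

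\begin{Lem}\label{l:dich}
Fix $\delta>0$. All but $O(n^2)$ triples $(x,y,z)$ satisfy one of the following:
\begin{itemize}
\item[(i)] $|S_y\setminus S_z|\leq\delta n$;
\item[(ii)] some hyperplane contains all but at most $\delta n$ points of $S_y\cap S_z$.
\end{itemize}
\end{Lem}

\begin{proof}
Call a position $(x;a_1,\dots,a_l,c)$ \emph{dependent} if $c$ lies in the span of the $a_i$. Suppose that $(x,y,z)$ satisfies neither (i) nor (ii), and put $S=S_y\cap S_z$. Let $\mu$ be the uniform probability measure on the non-zero vectors in the points of $S$, and let $\hat\mu$ be its Fourier transform. For a non-zero functional $\xi$, whose kernel contains a proportion $p$ of $S$, we have
\[
\hat\mu(\xi)=p-\frac{1-p}{q-1}\in[-1,1-\delta].
\]
Also $\sum_\xi\hat\mu(\xi)^2=|V|/((q-1)|S|)$ is bounded. As $j\to\infty$, the function $|w|^{j-2}(1+w)$ tends to zero uniformly on $[-1,1-\delta]$. So we can choose a constant $j$ with $\sum_{\xi\neq0}|\hat\mu(\xi)|^j(1+\hat\mu(\xi))\leq1$. Fourier inversion then gives
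\[
\mu^{*j}(u)+\mu^{*(j+1)}(u)\geq1/|V|\qquad\text{for all }u\in V.
\]
Sum this over the vectors in $S_y\setminus S_z$, and discard tuples with a repeated entry. For some $l\in\{j,j+1\}$ and a constant $c_0>0$, we obtain at least $c_0n^l$ dependent positions $(x;a_1,\dots,a_l,c)$ with all $a_i\in S$ and $c\in S_y\setminus S_z$.

Now count all tuples $(x,y,z,\bar a,c)$ of this kind, for a given $l$. Since $[x,y]$ fixes $\bar a$ and $c$, the position $(y;\bar a,c)$ is dependent, so it can be chosen in at most $q^ln^{l+1}$ ways. There are $n$ choices for $z$, and then at most $q^l$ choices for $x$, by Lemma~\ref{l:key}. The total is $O(n^{l+2})$, and the lemma follows.
\end{proof}

We may now let $\delta=\delta(n)$ tend to zero so slowly that all but $o(n^3)$ triples satisfy (i) or (ii). Call two sets \emph{close} if their symmetric difference has size at most $2\delta n$. In case (i), $S_y$ and $S_z$ are close.

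\begin{Lem}\label{l:close}
There is a constant $M$ such that, for all but $o(n^{M+1})$ tuples $(x,y_1,\dots,y_M)$, two of the sets $N(x,y_i)$ are close.
\end{Lem}

\begin{proof}
Fix $x$. Call a hyperplane $H$ \emph{light} for $y$ if $|S_y\setminus H|\leq\frac12(1+\eta)|X\setminus H|$. Regard $F=1_{S_y}-(\nu/v)1_X$ as a function on $V$, vanishing at $0$. At a functional with kernel $H$, its Fourier transform is $-q\sum_{p\in X\setminus H}F(p)$. If $H$ is light, this is at least $\eta n/4$. By Parseval's identity, each $y$ has a bounded number of light hyperplanes.

If (ii) holds with the hyperplane $H$, then $|S_y\setminus H|+|S_z\setminus H|\leq|X\setminus H|+\delta n$, so $H$ is light for $y$ or for $z$. Suppose that (ii) holds for all pairs among $y_1,\dots,y_M$. Colour each pair according to the member for which its hyperplane is light, and the place of that hyperplane in the member's list. If the constant $M$ is large enough, Ramsey's theorem gives, after renumbering, points $y_1,\dots,y_T$ with $T=\lceil4/\eta\rceil$ and hyperplanes $H_i$ such that
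\[
|(S_{y_i}\cap S_{y_j})\setminus H_i|\leq\delta n\qquad\text{for } i<j.
\]
The $T$ sets $S_{y_i}\setminus H_i$ have size at least $\eta n/2$, and their pairwise intersections have size $o(n)$. This is impossible in a set of size less than $n$. So almost every tuple has a pair satisfying (i).
\end{proof}

\begin{proof}[Proof of Theorem C(b)]
Put $\theta=\eta/8$. Let $k$ be a constant, and choose $x,y,z_1,\dots,z_k$ independently and uniformly from $\Omega$. By Lemma~\ref{l:close}, with probability $1-o(1)$ fewer than $M$ of the sets $N(x,y),N(x,z_1),\dots,N(x,z_k)$ are close to none of the others. By symmetry, $N(x,y)$ is close to some $N(x,z_i)$ with probability at least $1-M/k$.

Apply this again at each $z_i$, using further random points $z_1',\dots,z_{k'}'$. With probability at least $1-M/k-kM/k'$, the set $N(x,y)$ differs in at most $4\delta n$ points from some $N(z_i,z_j')$. For suitable constants $k$ and $k'$, this probability is at least $1-\theta$. Fixing the points $z_i$ and $z_j'$ suitably, we obtain a bounded family $\mathcal F$ of subsets of $\Omega$ such that, for all but a proportion $\theta$ of pairs, $N(x,y)$ differs from a member of $\mathcal F$ in $o(n)$ points.

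Partition $\Omega$ into cells according to membership of the sets in $\mathcal F$. Choose $x$ uniformly from $\Omega$, and $x'$ uniformly from the cell of $x$; then $x'$ is also uniform. Let $(y,y')$ be an independent copy of $(x,x')$, and let $z$ be a further uniform point. The set $N(y,z)$ contains exactly one of $x,x'$ with probability at most $\theta+o(1)$. Since $x\in N(y,z)$ if and only if $z\in N(x,y)$, the expected size of $N(x,y)\triangle N(x',y)$ is at most $(\theta+o(1))n$. The same bound holds for $N(x,y)\triangle N(x,y')$ and for $N(x,y')\triangle N(x',y')$.

By Markov's inequality, these three sizes sum to at most $7\theta n$ with probability at least $4/7-o(1)$. The four points are distinct with probability $1-o(1)$, and $y\in N(x,x')$ with probability greater than $1/2$. So all three events can occur together. Then $[x,y,x',y',x]$ is non-trivial by Lemma~\ref{l:basic}(c), and it fixes at least
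\[
\nu-7\theta n\geq(\tfrac12+\tfrac18\eta)n
\]
points. This contradicts Lemma~\ref{l:linear}.
\end{proof}

\end{document}
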